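\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newenvironment{pf}[1][]{\noindent{\sc Proof#1}.\enspace}{\rule{2mm}{2mm}\medskip}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{df}[lem]{Definition}
\numberwithin{equation}{section}

\title{A sharp compactness criterion for the $Q$-curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. We give a necessary and sufficient condition for the compactness of approximate solutions to the constant $Q$-curvature equation on a closed four-manifold. The errors need only vanish in $H^{-2}$ or in $L^1$, and nothing is assumed about the kernel of the Paneitz operator. If the kernel consists of constants, it follows that the $Q$-curvature functional satisfies the Palais--Smale condition exactly when the total curvature is not a positive multiple of $8\pi^2$. If the kernel is larger this can fail at every energy level, although compactness under $C^0$ perturbations remains generic. The compactness results hold in every even dimension.

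\begin{center}
\medskip
{\it Key Words:} $Q$-curvature, Palais--Smale sequences, Blow-up analysis, Paneitz operator

\medskip
{\bf AMS subject classification: 35B44, 35J35, 53C18, 58E05}
\end{center}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian four-manifold. Its $Q$-curvature and Paneitz operator are
$$
Q_g=-\tfrac1{12}\left(\Delta_gR_g-R_g^2+3|Ric_g|^2\right),\qquad
P_gu=\Delta_g^2u-{\rm div}\left(\left(\tfrac23R_gg-2Ric_g\right)\nabla u\right).
$$
For $\tilde g=e^{2u}g$ one has $P_gu+2Q_g=2Q_{\tilde g}e^{4u}$. Thus $k_P=\int_MQ_g\,dV_g$ is a conformal invariant, and conformal metrics of constant $Q$-curvature correspond to critical points of
$$
II(u)=\langle P_gu,u\rangle+4\int_MQ_gu\,dV_g-k_P\log\int_Me^{4u}dV_g,\qquad u\in H^2(M).
$$
Put $\Nc=\ker P_g$ and $\N=\{1,2,\dots\}$. When $\Nc=\R$, critical points were found by Chang and Yang \cite{cy} if $P_g\ge0$ and $k_P<8\pi^2$, and by Djadli and Malchiodi \cite{dm} if $k_P\notin8\pi^2\N$. The second result rests on a compactness theorem for the problems
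\begin{equation}\label{eq:pl}
P_gu_l+2Q_l=2k_le^{4u_l},\qquad \int_Me^{4u_l}dV_g=1,\qquad k_l=\langle Q_l,1\rangle .
\end{equation}
Malchiodi \cite[Theorem 1.1]{mal} proved that $(u_l)_l$ is bounded in $C^\alpha(M)$ under three hypotheses:
$$
\Nc=\R,\qquad Q_l\to Q_0\ \hbox{ in }C^0(M),\qquad k_0:=\langle Q_0,1\rangle\notin8\pi^2\N .
$$
See also the independent work of Druet and Robert \cite{dr}, and \cite{nd}, \cite{mar} for higher dimensions.

Fardoun and Regbaoui \cite{fr2} weakened the second hypothesis to convergence in $L^1$, with $Q_0$ continuous. This does not cover Palais--Smale sequences of $II$, for which $Q_l\to Q_g$ only in $H^{-2}$, a difficulty pointed out in \cite[Remark 1.4]{mal}. On surfaces, the analogous Palais--Smale problem was solved under a Morse index bound by Malizia \cite{mz}, and recently in general by Malchiodi, Malizia and Martinazzi \cite{mmm}, who propose the extension to $Q$-curvature. All these works assume that the kernel is trivial. It need not be \cite{es}; for results in that case see \cite{go}, \cite{fr1}.

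\medskip

Here we drop the first hypothesis, allow $H^{-2}$ errors in the second, and replace the third by a condition which is both necessary and sufficient. If $\psi\in\Nc$ is not constant, we call $Z_\psi=\{\psi=\max\psi\}$ its {\em peak set}.

\begin{df}\label{d:res}
A distribution $Q_0$ is {\em resonant} if $\langle Q_0,\varphi\rangle=\int_M\varphi\,d\Lambda$ for all $\varphi\in\Nc$, where $\Lambda$ is a measure of one of the following types:
\begin{itemize}
\item[{\rm(R1)}] $\Lambda=8\pi^2\sum_{i=1}^m\delta_{p_i}$ with $m\ge1$;
\item[{\rm(R2)}] $\Lambda=8\pi^2\left(\sum_{i=1}^m\delta_{p_i}+\nu\right)$ with $m\ge0$ and $\nu\ge0$ supported in a peak set $Z_\psi$;
\item[{\rm(R3)}] $\Lambda=-8\pi^2\nu$ with $\nu\ge0$ supported in a peak set $Z_\psi$.
\end{itemize}
The points $p_i$ may coincide, and $\nu$ may vanish. We call $Q_0$ {\em strongly resonant} if moreover, in case {\rm(R2)}, all the $p_i$ are critical points of $\psi$.
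\end{df}

If $\Nc=\R$ there are no peak sets, and both notions mean that $k_0\in8\pi^2\N$. Let $G$ be the Green operator, which inverts $P_g$ on $\Nc^\perp$ and vanishes on $\Nc$. Solutions of \eqref{eq:pl} are understood in the sense of distributions, with $u_l\in L^1(M)$. Our main result is the following.

\begin{thm}\label{th:main}
Let $X=H^{-2}(M)$ or $X=L^1(M)$, and let $Q_0\in X$.

{\rm(a)} Suppose $Q_0$ is not resonant. If $Q_l\to Q_0$ in $X$ and $u_l$ solves \eqref{eq:pl}, then
\begin{equation}\label{eq:comp}
(u_l+2GQ_l)_l\ \hbox{ is bounded in }W^{4,p}(M)\hbox{ for every }p<\infty .
\end{equation}
In particular, if $X=H^{-2}(M)$ then $(u_l)_l$ is precompact in $H^2(M)$.

{\rm(b)} Suppose $Q_0$ is resonant. Then there exist $Q_l\to Q_0$ in $X$, with $k_l=k_0$, and solutions $u_l$ of \eqref{eq:pl} such that $\int_Mu_l\,dV_g\to-\infty$.
\end{thm}

\begin{cor}\label{c:ps}
The sequences with $II'(u_l)\to0$ in $H^{-2}$ and $\int_Me^{4u_l}dV_g=1$ are all precompact in $H^2(M)$ if and only if $Q_g$ is not resonant. When $\Nc=\R$, the functional $II$ satisfies the Palais--Smale condition, modulo constants, if and only if $k_P\notin8\pi^2\N$. This last statement holds whether or not one requires $II(u_l)$ to be bounded.
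\end{cor}

The hypothesis $\Nc=\R$ cannot be removed from the last statement.

\begin{thm}\label{th:ex}
There is a closed four-manifold with $P_g\ge0$, $k_P>0$ and $k_P\notin8\pi^2\N$ with the following property. For every $c\in\R$ there is a sequence with $\int_Me^{4u_l}dV_g=1$, $II(u_l)=c$, $II'(u_l)\to0$ in $H^{-2}$ and $\int_Mu_l\,dV_g\to-\infty$.
\end{thm}

For more regular perturbations, such as those of \cite{mal}, compactness is generic whatever the kernel.

\begin{thm}\label{th:reg}
Let $Q_l\to Q_0$ in $L^s(M)$ with $\frac43<s<\infty$. If $Q_0$ is not strongly resonant, the solutions of \eqref{eq:pl} are bounded in $W^{4,s}(M)$. For each $k\notin8\pi^2\N$, the restrictions to $\Nc$ of strongly resonant distributions meet the affine space $\{q\in\Nc^*:q(1)=k\}$ in a closed set of measure zero.
\end{thm}

Below the first critical value we obtain a complete answer to the geometric problem, with no assumption on the spectrum of $P_g$.

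\begin{cor}\label{c:geo}
Suppose $k_P<8\pi^2$ and $k_P\ne0$. Then the set of conformal metrics with unit volume and constant $Q$-curvature is compact in $C^\infty$. It is non-empty if and only if
\begin{equation}\label{eq:pos}
k_P\int_MQ_g\varphi\,dV_g>0\qquad\hbox{for all }\varphi\in\Nc\hbox{ with }\varphi\ge0,\ \varphi\not\equiv0 .
\end{equation}
\end{cor}

The necessity of \eqref{eq:pos} is an obstruction of the kind studied by Gover \cite{go}. For $k_P<0$ and $P_g\ge0$, existence was proved in \cite{fr1} under a stronger sign condition on a basis of $\Nc$.

Our proofs are written in even dimension $n$, and they also give the following.

\begin{thm}\label{th:n}
Let $P$ be the critical GJMS operator \cite{gjms} of a closed connected manifold of even dimension $n$. Replace $e^{4u}$, $W^{4,p}$, $H^{\pm2}$, $8\pi^2$, $\frac43$ by $e^{nu}$, $W^{n,p}$, $H^{\pm n/2}$, $\frac12(n-1)!\,|S^n|$, $\frac n{n-1}$. Then Theorems \ref{th:main}{\rm(a)} and \ref{th:reg} remain true. Theorem \ref{th:main}{\rm(b)} remains true if no peak set has interior points, in particular if $\ker P=\R$.
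\end{thm}

The case $n=2$ of Theorem \ref{th:main}(a), for $H^{-1}$ errors, is the Palais--Smale theorem of \cite{mmm}.

\medskip

As in \cite{bm}, \cite{ls}, \cite{mal}, compactness follows from a quantization of the volume. In Section \ref{s:pr} we write $u_l$ as the sum of a logarithmic potential, a term of uniformly vanishing mean oscillation, and an element of $\Nc$. Only this property of the second term is needed, and it holds for errors in $H^{-2}$ and in $L^1$ alike. Section \ref{s:bub} shows that each bubble carries curvature $8\pi^2$.

In Section \ref{s:q} we show that away from a peak set there is no volume outside the bubbles. The tool is an integral Harnack inequality modelled on \cite[Section 4]{mal} and \cite[Proposition 3.1]{fr2}. It uses only a lower bound for the enclosed mass, so clusters of bubbles need no separate analysis. Peak sets play the role that zero sets of non-positive polyharmonic functions play in Euclidean domains \cite{ars}, \cite{mar}.

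In Section \ref{s:nc} we construct the non-compact sequences. We first concentrate a prescribed amount of volume on a peak set by minimizing a free energy, and then attach exponentially small bubbles elsewhere.

\begin{rem}\rm
Theorem \ref{th:main} is sharp for perturbations in $H^{-2}$ and in $L^1$. We show that the condition in Theorem \ref{th:reg} is necessary only when $k_0<8\pi^2$, see Remark \ref{r:sm}. We do not decide whether the exact solutions for a fixed, strongly resonant $Q_g$ with $k_P\ge8\pi^2$ are compact. For results on the case $k_P\in8\pi^2\N$ see \cite{an}.
\end{rem}

\section{Notation and preliminaries}\label{s:pr}

From now on $M$ has even dimension $n$. The operator $P$ is self-adjoint, annihilates constants, and differs from $(-\Delta_g)^{n/2}$ by a differential operator of order at most $n-2$. We set $\gamma=\frac12(n-1)!\,|S^n|$, so that $(-\Delta)^{n/2}\log\frac1{|z|}=\gamma\delta_0$ in $\R^n$, and $\gamma=8\pi^2$ for $n=4$. We study
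\begin{equation}\label{eq:n}
Pu_l+2Q_l=2k_le^{nu_l},\qquad\int_Me^{nu_l}=1,\qquad Q_l\to Q_0\hbox{ in }X,
\end{equation}
where $X=H^{-n/2}(M)$ or $L^1(M)$. We omit $dV_g$ from integrals and identify densities with measures. We write $|x-y|$ for the distance, $d_M$ for the diameter, and $\Pi$ for the $L^2$-projection onto $\Nc=\ker P$, extended to distributions. Then $PG=GP=I-\Pi$, and we put $\Gc=2n\gamma G$. Constants $C$ and $\delta>0$ may change from line to line, but do not depend on $l$. We call $(u_l)_l$ {\em compact} if $u_l+2GQ_l$ is bounded in $W^{n,p}$ for every $p<\infty$.

\begin{lem}\label{l:G}
The kernel of $\Gc$ is $\Gc(x,y)=2n\log\frac1{|x-y|}+H(x,y)$, with $H$ symmetric and Lipschitz on $M\times M$.
\end{lem}

\begin{pf}
Let $\Gamma_y$ be $\log\frac1{|\cdot-y|}$ multiplied by a cut-off function of the distance. In normal coordinates $g_{ij}=\delta_{ij}+O(|z|^2)$, so $P\Gamma_y=\gamma\delta_y+O(|\cdot-y|^{2-n})$. By elliptic estimates, $\gamma G(\cdot,y)-\Gamma_y$ is bounded in $W^{n,s}$ for some $s>\frac n{n-1}$, hence in $C^1$, uniformly in $y$. The symmetry of $G$ gives the Lipschitz bound in $y$.
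\end{pf}

For $V\in L^1(M)$ let $V_B$ be the average of $V$ on a ball $B$, and let
$$
\omega(V,r)=\sup\left\{\frac1{|B|}\int_B|V-V_B|\ :\ B\hbox{ a ball of radius at most }r\right\}.
$$
We use two standard facts, the second being the John--Nirenberg inequality \cite{jn}. There are $C_1,c_1>0$, depending only on $M$, such that for $0<r\le R\le d_M$
\begin{equation}\label{eq:chain}
|V_{B_r(x')}-V_{B_R(x)}|\le C_1\left(1+\log\tfrac Rr\right)\omega(V,R)\qquad\hbox{if }|x-x'|\le R,
\end{equation}
\begin{equation}\label{eq:jn}
\int_{B_r(x)}e^{p|V-V_{B_r(x)}|}\le C_1r^n\qquad\hbox{if }p\,\omega(V,r)\le c_1 .
\end{equation}
For a finite signed measure $\mu$ put $U\mu(x)=2n\int_M\log\frac1{|x-y|}\,d\mu(y)$. The average on $B_r(x)$ of $\big|\log|\cdot-y|-\log(r+|x-y|)\big|$ is bounded uniformly in $x,y,r$. Hence
\begin{equation}\label{eq:U}
\omega(U\mu,r)\le C|\mu|(M),\qquad (U\mu)_{B_r(x)}=-2n\int_M\log(r+|x-y|)\,d\mu(y)+O(|\mu|(M)).
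\end{equation}

Given solutions of \eqref{eq:n}, set $\mu_l=\gamma^{-1}k_le^{nu_l}$. These measures have bounded mass, and applying $G$ to the equation gives
\begin{equation}\label{eq:rep}
nu_l=U\mu_l+W_l+\phi_l,\qquad W_l=\int_MH(\cdot,y)\,d\mu_l(y)-2nGQ_l,\qquad\phi_l=n\Pi u_l\in\Nc .
\end{equation}

\begin{lem}\label{l:W}
We have $\sup_l\omega(W_l,r)\to0$ as $r\to0$, and $e^{|W_l|}$ is bounded in $L^p$ for every $p<\infty$. Moreover
\begin{equation}\label{eq:avg}
|(U\mu_l+W_l)_{B_r(x)}|\le C\left(1+\log\tfrac{d_M}r\right),\qquad r\le d_M .
\end{equation}
\end{lem}

\begin{pf}
The first term of $W_l$ is uniformly Lipschitz. For the second, we have $\|GQ\|_{L^1}+\omega(GQ,d_M)\le C\|Q\|_X$. For $X=L^1$ this follows from Lemma \ref{l:G} and \eqref{eq:U}. For $X=H^{-n/2}$ it follows from the embedding $H^{n/2}\subseteq W^{1,n}$ and the Poincar\'e inequality. Since $\{Q_l\}$ is precompact in $X$, it lies within any given distance of a finite set of smooth functions. This proves the first claim. The others follow from \eqref{eq:jn} on a finite cover by small balls, and from \eqref{eq:chain}, \eqref{eq:U}.
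\end{pf}

Write $\phi_l=c_l+t_l\psi_l$, where $c_l=\max\phi_l$ and $t_l=\max\phi_l-\min\phi_l$, with $\psi_l=0$ if $t_l=0$. Since $\dim\Nc<\infty$, the $\psi_l$ are bounded in every $C^j$.

\begin{lem}\label{l:AB}
Along a subsequence one of the following holds.

{\rm(A)} $t_l\le C$ and $c_l\le C$.

{\rm(B)} $t_l\to\infty$ and $\psi_l$ converges smoothly to a non-constant $\psi\in\Nc$. For every compact $K\subseteq M\setminus Z_\psi$ there is $\delta>0$ such that $\phi_l\le-\delta t_l$ on $K$ for $l$ large.
\end{lem}

\begin{pf}
Let $B$ be the ball of radius $d_M/(1+t_l)$ around a maximum point of $\phi_l$. Then $\phi_l\ge c_l-C$ on $B$, and $(nu_l)_B\le-\log|B|$ by Jensen's inequality. By \eqref{eq:rep} and \eqref{eq:avg} we get $c_l\le C\log(2+t_l)$. Both alternatives follow, because in case (B) we have $\max\psi=0$ and $\min\psi=-1$.
\end{pf}

\section{Concentration and bubbles}\label{s:bub}

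We fix a subsequence satisfying (A) or (B), along which $\mu_l$ converges weakly to a measure $\mu$.

\subsection{Small mass estimates}

The next lemma is a form of the Brezis--Merle estimate \cite{bm}.

\begin{lem}\label{l:bm}
There is $\e>0$, depending only on $M$, with the following property. Let $\mu'$ be a measure with $|\mu'|(M)\le A$, and let $B=B_r(x)$. If $|\mu'|(B_{2r}(x))\le\e$ and $\omega(V,r)\le\e$, then $f=U\mu'+V$ satisfies
$$
\int_Be^{2|f-f_B|}\le C(A)\,r^n .
$$
\end{lem}

\begin{pf}
The potential of the part of $\mu'$ outside $B_{2r}(x)$ oscillates by at most $CA$ on $B$. By \eqref{eq:U}, the rest of $f$ has $\omega(\cdot,r)\le C\e$, so \eqref{eq:jn} applies to it.
\end{pf}

\begin{lem}\label{l:L2}
In case {\rm(A)}, if $e^{nu_l}$ is bounded in $L^2$ then $(u_l)_l$ is compact.
\end{lem}

\begin{pf}
The potentials $U\mu_l$ are uniformly bounded, so $e^{nu_l}\le Ce^{c_l}e^{W_l}$. By Lemma \ref{l:W}, $e^{nu_l}$ is bounded in every $L^p$, and $\int e^{nu_l}=1$ gives $c_l\ge-C$. Thus $\Pi u_l$ is bounded, and $u_l+2GQ_l=2k_lG(e^{nu_l})+\Pi u_l$ is bounded in $W^{n,p}$.
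\end{pf}

\begin{pro}\label{p:neg}
Suppose $k_0\le0$. In case {\rm(A)} the sequence is compact. In case {\rm(B)}, $\mu\le0$ is supported in $Z_\psi$.
\end{pro}

\begin{pf}
We have $U\mu_l\le C+U\mu_l^+$ and $\mu_l^+(M)\to0$. Apply Lemma \ref{l:bm} and \eqref{eq:avg} to $U\mu_l^++W_l$ on a finite cover by small balls. This shows that $e^{U\mu_l+W_l}$ is bounded in $L^2$. In case (A) we conclude by Lemma \ref{l:L2}. In case (B) we get $\int_Ke^{nu_l}\le Ce^{-\delta t_l}$ for every compact $K\subseteq M\setminus Z_\psi$.
\end{pf}

Until the end of Subsection \ref{ss:vol} we assume $k_0>0$. Adding the bounded constant $\log(k_l/\gamma)$ to $\phi_l$, we can write
$$
\mu_l=e^{f_l},\qquad f_l=U\mu_l+V_l,\qquad V_l=W_l+\phi_l .
$$
Note that $\omega(V_l,r)\le\omega(W_l,r)+Ct_lr$ and $\omega(f_l,r)\le C(1+t_lr)$. Fix $\eta\in(0,d_M)$ so small that, for all $l$,
\begin{equation}\label{eq:sl}
\omega(W_l,\eta)\le\e,\qquad\omega(V_l,s_l)\le\min\left\{\e,\frac n{4C_1}\right\},\qquad\hbox{where }s_l=\frac\eta{1+t_l}.
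\end{equation}
Define
$$
\tau_l(x)=\sup\{r\le d_M:\mu_l(B_r(x))\le\e\},\qquad J_l(x,r)=r^n\exp\left((f_l)_{B_r(x)}\right).
$$
The function $\tau_l$ is positive and $1$-Lipschitz. Jensen's inequality gives $J_l(x,r)\le C\mu_l(B_r(x))\le C$. In the other direction, Lemma \ref{l:bm} gives
\begin{equation}\label{eq:rev}
\mu_l(B_r(x))\le CJ_l(x,r)\qquad\hbox{if }r\le s_l\hbox{ and }2r\le\tau_l(x).
\end{equation}
In case (B), let $K\subseteq M\setminus Z_\psi$ be compact. Applying Lemma \ref{l:bm} to $U\mu_l+W_l$ and using \eqref{eq:avg}, we find
\begin{equation}\label{eq:crude}
\mu_l(B_r(x))\le Cr^{-C}e^{-\delta t_l}\qquad\hbox{if }B_r(x)\subseteq K,\ r\le\eta\hbox{ and }2r\le\tau_l(x).
\end{equation}

\subsection{The mass of a bubble}

\begin{pro}\label{p:bub}
Let $x_l\in M$ and $r_l=\tau_l(x_l)$. Suppose that $r_l(1+t_l)\to0$, and that for every $R$ we have $\tau_l\ge r_l/2$ on $B_{Rr_l}(x_l)$ when $l$ is large. Then, along a subsequence,
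$$
\lim_{R\to\infty}\lim_{l\to\infty}\mu_l(B_{Rr_l}(x_l))=1 .
$$
\end{pro}

\begin{pf}
For $z\in\R^n$ put $T_lz=\exp_{x_l}(r_lz)$, $\hat f_l(z)=f_l(T_lz)+n\log r_l$ and $a_l=\log J_l(x_l,r_l)$. Lemma \ref{l:bm} applies to the balls of radius $r_l/4$ centred in $B_{Rr_l}(x_l)$. Together with \eqref{eq:chain}, it shows that $e^{|\hat f_l-a_l|}$ is bounded in $L^2_{loc}(\R^n)$. Since $\mu_l(B_{r_l}(x_l))=\e$, the numbers $a_l$ are bounded. Along a subsequence, $e^{\hat f_l}$ therefore converges weakly in $L^2_{loc}$ to some $\rho$, with $\alpha:=\int_{\R^n}\rho\in[\e,\infty)$. We must show that $\alpha=1$.

Write $\hat f_l=I_l+\hat V_l+b_l$, where $b_l$ is constant, $\hat V_l=V_l\circ T_l-(V_l)_{B_{r_l}(x_l)}$, and
$$
I_l(z)=2n\int_M\log\frac{r_l+|x_l-y|}{|T_lz-y|}\,d\mu_l(y).
$$
Since $\omega(V_l,Rr_l)\to0$ for every $R$, we have $\hat V_l\to0$ in $L^1_{loc}$. For $|z|\le R/2$, the region $|y-x_l|>Rr_l$ contributes at most $C(1+|z|)/R$ to $|I_l(z)|$. The contribution of $B_{Rr_l}(x_l)$ is locally bounded and converges pointwise, because the logarithm is in $L^2_{loc}$ and the rescaled metrics converge to the flat one. It follows that $b_l$ is bounded, and that along a subsequence $\hat f_l$ converges in $L^1_{loc}$ to
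$$
f(z)=2n\int_{\R^n}\log\frac{1+|y|}{|z-y|}\,\rho(y)\,dy+b .
$$
By uniform integrability, $\rho=e^f$. As $\rho\in L^1\cap L^2_{loc}$, the function $f$ is continuous. Hence $f\in C^1$ and $\nabla f(z)=-2n\int\frac{z-y}{|z-y|^2}\rho(y)\,dy$.

We finish with the Pohozaev identity for this integral equation, cf.\ \cite{lin}, \cite{xu}. Let $Y(z)=\zeta(z/R)z$, where $\zeta\in C_c^\infty(\R^n)$ equals $1$ near $0$. Integrating by parts and symmetrizing, we obtain
$$
\int\rho\,{\rm div}\,Y=n\iint\frac{(Y(z)-Y(y))\cdot(z-y)}{|z-y|^2}\,\rho(z)\rho(y)\,dz\,dy .
$$
The Lipschitz constant of $Y$ does not depend on $R$. Letting $R\to\infty$ gives $n\alpha=n\alpha^2$ by dominated convergence.
\end{pf}

\section{Quantization and compactness}\label{s:q}

\subsection{An integral Harnack inequality}

\begin{lem}\label{l:har}
If $\mu_l(B_r(x))\ge\frac34$ and $r\le R\le s_l$, then $J_l(x,R)\le C(r/R)^{n/4}$.
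\end{lem}

\begin{pf}
The ratio $\frac{R+|x-y|}{r+|x-y|}$ is at least $1$ everywhere, and at least $\frac R{2r}$ for $y\in B_r(x)$. Since $\mu_l\ge0$, formula \eqref{eq:U} gives
$$
(U\mu_l)_{B_R(x)}-(U\mu_l)_{B_r(x)}\le-\frac{3n}2\log\frac Rr+C .
$$
By \eqref{eq:chain} and \eqref{eq:sl}, the two averages of $V_l$ differ by at most $\frac n4\log\frac Rr+C$. Therefore
$$
\log J_l(x,R)-\log J_l(x,r)\le\left(n-\frac{3n}2+\frac n4\right)\log\frac Rr+C,
$$
and $J_l(x,r)\le C$.
\end{pf}

\subsection{The limit measure}\label{ss:vol}

\begin{pro}\label{p:q}
Suppose $k_0>0$. In case {\rm(A)}, either a subsequence of $(u_l)_l$ is compact, or $\mu$ is a finite sum of unit Dirac masses. In case {\rm(B)}, the restriction of $\mu$ to $M\setminus Z_\psi$ is a finite, possibly empty, sum of unit Dirac masses. The points may coincide.
\end{pro}

\begin{pf}
In case (A) let $\Omega=M$ and $D\equiv d_M$. In case (B) let $\Omega$ be any open set with $\ov\Omega\subseteq M\setminus Z_\psi$, and let $D(x)={\rm dist}(x,M\setminus\Omega)$. Passing to further subsequences does not change $\mu$.

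\medskip

\noindent{\bf Step 1: selection of the bubbles.} We use the usual exhaustion procedure, as in \cite{dr}. Suppose that $j\ge0$ sequences $x_{i,l}$, with radii $r_{i,l}=\tau_l(x_{i,l})$, have been chosen. Suppose also that they satisfy the hypotheses and the conclusion of Proposition \ref{p:bub}, and that
\begin{equation}\label{eq:sep}
\frac{|x_{i,l}-x_{i',l}|}{r_{i,l}+r_{i',l}}\to\infty\qquad\hbox{for }i\ne i'.
\end{equation}
Put $d_l(x)=\min_i|x-x_{i,l}|$, with $d_l\equiv d_M$ if $j=0$, and put $D_l=\min\{D,d_l\}$. If $\max_MD_l/\tau_l$ is bounded we stop.

Otherwise we may assume that this maximum tends to infinity. Let $x_l$ be a point where it is attained, and let $r_l=\tau_l(x_l)$. Then $D_l(x_l)/r_l\to\infty$, so $r_l\to0$. For fixed $R$ and large $l$ we have $B_{Rr_l}(x_l)\subseteq\Omega$, and on this ball
$$
\tau_l(y)\ge r_l\,\frac{D_l(y)}{D_l(x_l)}\ge\frac{r_l}2 .
$$
In case (B), cover $B_{r_l}(x_l)$ by a bounded number of balls of radius $r_l/4$ and use \eqref{eq:crude} with $K=\ov\Omega$. This gives $\e\le Cr_l^{-C}e^{-\delta t_l}$. In both cases, then, $r_l(1+t_l)\to0$, and Proposition \ref{p:bub} applies.

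We have $|x_l-x_{i,l}|/r_l\to\infty$ for each $i\le j$. If $|x_l-x_{i,l}|/r_{i,l}$ were bounded along a subsequence, we would have $r_l=\tau_l(x_l)\ge r_{i,l}/2$, a contradiction. So \eqref{eq:sep} persists when we set $x_{j+1,l}=x_l$.

The bubbles are asymptotically disjoint and each has mass $1$. Hence the procedure stops with $j\le k_0/\gamma$, and then $\tau_l\ge D_l/C$. Fix a compact set $K\subseteq\Omega$, with $K=M$ in case (A). There is $\theta\in(0,\frac14)$ such that
\begin{equation}\label{eq:wh}
\tau_l\ge4\theta d_l\qquad\hbox{on }K.
\end{equation}

In case (A) with $j=0$, the radii $\tau_l$ and $s_l$ are bounded below. Lemma \ref{l:bm} and the bound $J_l\le C$ then show that $e^{f_l}$ is bounded in $L^2$, so $(u_l)_l$ is compact by Lemma \ref{l:L2}. We exclude this situation from now on.

\medskip

\noindent{\bf Step 2: the region $d_l\le s_l$.} Choose $L_0$ such that $\mu_l(B_{L_0r_{i,l}}(x_{i,l}))\ge\frac34$ for all $i$ and large $l$. For $L_0r_{i,l}\le R\le s_l$ consider
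$$
S_{i,R}=\left\{y\in K\ :\ R/2\le d_l(y)=|y-x_{i,l}|\le R\right\}.
$$
This set is covered by a bounded number of balls $B_{\theta R}(y)$ with $y\in S_{i,R}$, and $2\theta R\le\tau_l(y)$ by \eqref{eq:wh}. Using \eqref{eq:rev}, then \eqref{eq:chain} for $f_l$, and then Lemma \ref{l:har}, we get
$$
\mu_l(B_{\theta R}(y))\le CJ_l(y,\theta R)\le CJ_l(x_{i,l},R)\le C\left(\frac{r_{i,l}}R\right)^{n/4}.
$$
Let $L\ge L_0$. Summing over $i$ and over the radii $R=2^{-h}s_l\ge Lr_{i,l}$, $h=0,1,\dots$, we obtain
\begin{equation}\label{eq:near}
\mu_l\Big(\big(K\cap\{d_l\le s_l\}\big)\setminus\bigcup_iB_{Lr_{i,l}}(x_{i,l})\Big)\le CL^{-n/4},
\end{equation}
with $C$ independent of $L$ and $l$.

\medskip

\noindent{\bf Step 3: the region $d_l>s_l$.} Cover $K\cap\{d_l>s_l\}$ by at most $Cs_l^{-n}$ balls $B_{\theta s_l}(y)$ centred in it. In case (B), \eqref{eq:crude} bounds their total mass by $Ct_l^Ce^{-\delta t_l}\to0$. In case (A) their number is bounded and $\omega(f_l,d_M)\le C$. Hence \eqref{eq:rev}, \eqref{eq:chain} and Lemma \ref{l:har} give
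$$
\mu_l(B_{\theta s_l}(y))\le CJ_l(y,\theta s_l)\le CJ_l(x_{1,l},s_l)\le Cr_{1,l}^{n/4}\to0 .
$$

We may assume that $x_{i,l}\to p_i$. By Step 3, \eqref{eq:near}, \eqref{eq:sep} and Proposition \ref{p:bub}, we have $\int\zeta\,d\mu=\sum_i\zeta(p_i)$ for every $\zeta\in C_c(\Omega)$. Since $\mu$ is finite, and $\Omega$ is arbitrary in case (B), the proposition follows.
\end{pf}

\begin{lem}\label{l:crit}
Suppose $k_0>0$ and that $(Q_l)_l$ is bounded in $L^s$ with $s>\frac n{n-1}$. In case {\rm(B)}, $\mu$ is supported in the critical set of $\psi$.
\end{lem}

\begin{pf}
Now $W_l$ is uniformly Lipschitz. For each fixed $l$, Lemma \ref{l:bm} on small balls gives $e^{f_l}\in L^2$. So $f_l$ is bounded, and therefore Lipschitz. For a smooth vector field $Y$ we have $\int{\rm div}(e^{f_l}Y)=0$, that is,
$$
\int\left({\rm div}\,Y+Y\cdot\nabla W_l+t_lY\cdot\nabla\psi_l\right)d\mu_l
=n\iint\frac{Y(x)\cdot\nabla_x|x-y|+Y(y)\cdot\nabla_y|x-y|}{|x-y|}\,d\mu_l(x)\,d\mu_l(y).
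$$
By the first variation of length, the last integrand is bounded almost everywhere by $\|\nabla Y\|_\infty$. Take $Y=\nabla\psi$, divide by $t_l$ and let $l\to\infty$. We get $\int|\nabla\psi|^2d\mu=0$.
\end{pf}

\subsection{Proof of Theorems \ref{th:main}(a) and \ref{th:reg}}

Testing \eqref{eq:n} with $\varphi\in\Nc$ gives $\langle Q_l,\varphi\rangle=\gamma\int\varphi\,d\mu_l$. Hence $\Lambda=\gamma\mu$ agrees with $Q_0$ on $\Nc$. By Propositions \ref{p:neg} and \ref{p:q}, every subsequence has a further subsequence which is either compact, or for which $\Lambda$ is of type (R1), (R2) or (R3). If $Q_0$ is not resonant, only the first possibility occurs, and \eqref{eq:comp} follows for the whole sequence. When $X=H^{-n/2}$, the sequence $GQ_l$ converges in $H^{n/2}$, so $(u_l)_l$ is precompact there. This proves Theorem \ref{th:main}(a).

The first assertion of Theorem \ref{th:reg} follows in the same way, using Lemma \ref{l:crit}. For the second, fix $k\notin\gamma\N$ and let $\mathcal A_k=\{q\in\Nc^*:q(1)=k\}$. Type (R1) does not occur in $\mathcal A_k$, so we may assume $\Nc\ne\R$.

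Normalize $\psi$ by $\max\psi=0$ and $\min\psi=-1$. The conditions defining strong resonance become $\int\psi\,d\nu=0$ and $\nabla\psi(p_i)=0$. The data $(m,p_i,\nu,\psi)$ range in a compact set and these conditions pass to the limit. Hence the strongly resonant set is closed.

Let $d=\dim\Nc$. For $m\ge0$ consider the smooth map
$$
F_m:M^m\times M^d\times\Big\{a\in\R^d:\sum_ja_j=k-\gamma m\Big\}\to\mathcal A_k,\qquad
F_m(p,z,a)(\varphi)=\gamma\sum_i\varphi(p_i)+\sum_ja_j\varphi(z_j).
$$
By Carath\'eodory's theorem, a strongly resonant $q$ equals $F_m(p,z,a)$ with $z_j\in Z_\psi$ and $\nabla\psi(p_i)=0$. At such a point the function $F_m(\cdot)(\psi)$ has zero differential, whereas $q\mapsto q(\psi)$ is a non-constant affine function on $\mathcal A_k$. So $q$ is a critical value of $F_m$, and Sard's theorem concludes the proof.

\section{Non-compact sequences}\label{s:nc}

Throughout this section $Q_0$ is smooth unless stated otherwise. We put $h_0=-2nGQ_0$ and write $\ov u$ for the average of $u$ on $M$.

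\subsection{Concentration on a peak set}

We use the free energy formulation of mean field equations, see \cite{clmp}. The coercivity below is a dual form of Aubin's improvement of the Moser--Trudinger inequality \cite{au}.

\begin{lem}\label{l:free}
Let $\sigma=\pm1$ and $h\in C^\infty(M)$, and let $\nu\ne0$ be a non-negative measure. Let $\psi\in\Nc$ be non-positive and vanish on the support of $\nu$; we allow $\psi\equiv0$. If $\sigma=1$, assume that
\begin{equation}\label{eq:atom}
\hbox{no measure }\nu'\ge0\hbox{ with }\Pi\nu'=\Pi\nu\hbox{ has an atom of mass at least }1 .
\end{equation}
Then for large $t$ there are a positive bounded function $\rho_t$ and $\chi_t\in\Nc$ such that
$$
\log\rho_t=\sigma\Gc\rho_t+h+t\psi+\chi_t,\qquad\int_M\rho_t=\nu(M),\qquad
\|\Gc\rho_t\|_\infty+\|\chi_t\|_{C^1}\le C\sqrt t,
$$
and $\Pi\rho_t\to\Pi\nu$ as $t\to\infty$.
\end{lem}

\begin{pf}
Let $E(\rho)=\int\rho\log^+\rho$. For a small $\eta_0>0$, let $\mathcal S$ be the set of $\rho\ge0$ with $E(\rho)<\infty$, $\int\rho=\nu(M)$ and $\|\Pi(\rho-\nu)\|_2\le\eta_0$. We minimize on $\mathcal S$ the functional
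$$
F_t(\rho)=\int\rho\log\rho-\frac\sigma2\int\rho\,\Gc\rho-\int(h+t\psi)\rho+\sqrt t\,\|\Pi(\rho-\nu)\|_2^2 .
$$
For $0<a<n$, Young's inequality gives $a\rho(y)\log\frac1{|x-y|}\le\rho(y)\log^+\rho(y)+|x-y|^{-a}$. Hence $\|\Gc\rho\|_\infty\le C(1+E(\rho))$ and
\begin{equation}\label{eq:young}
a\iint_{|x-y|<r}\log\frac1{|x-y|}\,\rho(x)\rho(y)\le E(\rho)\,\sup_x\int_{B_r(x)}\rho+C_ar^{n-a}.
\end{equation}
Suppose $\sigma=1$. By \eqref{eq:atom} and weak compactness of measures, we can choose $\eta_0,r>0$ and $\vartheta<1$ such that $\int_{B_r(x)}\rho\le\vartheta$ for all $x\in M$ and $\rho\in\mathcal S$. Taking $a\in(n\vartheta,n)$ in \eqref{eq:young}, we obtain for some $c>0$
\begin{equation}\label{eq:coer}
F_t(\rho)\ge cE(\rho)-C+\sqrt t\,\|\Pi(\rho-\nu)\|_2^2\qquad\hbox{on }\mathcal S .
\end{equation}
For $\sigma=-1$ the same bound holds because $\Gc(x,y)\ge-C$.

Let $\rho^*$ be obtained by spreading the mass of $\nu$ at each point uniformly over the ball of radius $1/t$ around it. Then $\rho^*\le Ct^n$, $t|\int\psi\rho^*|\le C$ and $\|\Pi(\rho^*-\nu)\|_2\le C/t$. So for large $t$ we have $\rho^*\in\mathcal S$ and $F_t(\rho^*)\le C\log t$.

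By \eqref{eq:coer}, a minimizing sequence has bounded $E$. It is therefore uniformly integrable and converges weakly in $L^1$ along a subsequence. The first term of $F_t$ is weakly lower semicontinuous. The second converges, because \eqref{eq:young} and uniform integrability make the contribution of $\{|x-y|<r\}$ uniformly small as $r\to0$. Hence there is a minimizer $\rho_t$, and
$$
E(\rho_t)\le C\log t,\qquad\|\Pi(\rho_t-\nu)\|_2^2\le Ct^{-1/2}\log t<\eta_0^2 .
$$

The function $V=\sigma\Gc\rho_t+h+t\psi-2\sqrt t\,\Pi(\rho_t-\nu)$ is bounded. If $\rho\ge0$ has mass $\nu(M)$ and $E(\rho)<\infty$, then $(1-s)\rho_t+s\rho\in\mathcal S$ for small $s>0$. Using the convexity of $\rho\log\rho$ and letting $s\to0$, we see that $\rho_t$ minimizes $\int\rho\log\rho-\int V\rho$ among all such $\rho$. By Jensen's inequality, $\log\rho_t=V+b_t$ with $b_t$ constant. Finally $V=t\psi+O(\sqrt t)$ and $C^{-1}t^{-n}\le\int e^{t\psi}\le C$, so $b_t=O(\sqrt t)$. We take $\chi_t=b_t-2\sqrt t\,\Pi(\rho_t-\nu)$.
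\end{pf}

Suppose in addition that $\Pi Q_0=\sigma\gamma\Pi\nu$, and take $h=h_0$. Applying $P$ to the equation for $\log\rho_t$, we find that
\begin{equation}\label{eq:ut}
u_t=\frac1n\log\frac{\rho_t}{\nu(M)}\quad\hbox{solves \eqref{eq:n} with}\quad Q_t=Q_0+\sigma\gamma\Pi(\rho_t-\nu),\quad k_t=k_0 .
\end{equation}
Here $Q_t\to Q_0$ smoothly, and $n\ov u_t=t\ov\psi+O(\sqrt t)$.

\subsection{Adding bubbles}

Fix a small $r>0$, and let $c_n=2^n/|S^n|$. For $y\in M$ and small $\lambda>0$, push the measure $c_n\lambda^n(\lambda^2+|z|^2)^{-n}dz$ on $\{|z|<r\}$ forward by $\exp_y$ and normalize it to have mass $1$. Call its density $\beta_{y,\lambda}$. With $d=|x-y|$ we have $\int d\,\beta_{y,\lambda}\le C\lambda$, and
\begin{align}
\beta_{y,\lambda}(x)&=c_n\lambda^n(\lambda^2+d^2)^{-n}\,(1+O(d+\lambda))&&\hbox{for }d<r,\label{eq:b1}\\
\Gc\beta_{y,\lambda}(x)&=-n\log(\lambda^2+d^2)+H(y,y)+O(d+\lambda)&&\hbox{on }M,\label{eq:b2}\\
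\Gc\beta_{y,\lambda}(x)&=\Gc(x,y)+O(\lambda)&&\hbox{for }d\ge2r.\label{eq:b3}
\end{align}
Indeed, \eqref{eq:b3} holds because $\Gc(x,\cdot)$ is Lipschitz on $B_r(y)$. For $d\ge r/2$, \eqref{eq:b2} only says that $\Gc\beta_{y,\lambda}$ is bounded. For $d<r/2$ it follows from Lemma \ref{l:G}, the estimate $|\exp_yz-\exp_yz'|=|z-z'|(1+O(|z|+|z'|))$, and the classical identity for the standard bubble
$$
2\int_{\R^n}\log\frac1{|z-z'|}\,\frac{c_n\lambda^n}{(\lambda^2+|z'|^2)^n}\,dz'=-\log(\lambda^2+|z|^2).
$$

In the next proposition we assume one of two situations. Either $\nu=0$ and $\psi\equiv-1$, or $\nu$ and $\psi\not\equiv0$ satisfy the hypotheses of Lemma \ref{l:free} with $\sigma=1$. We put $Z=\{\psi=0\}$ and
$$
\mathcal E(u)=\tfrac12Pu+Q_0-k_0e^{nu}.
$$

\begin{pro}\label{p:glue}
Let $p_1,\dots,p_m\in M\setminus Z$ be distinct, $m\ge1$, and put $\Lambda=\gamma(\sum_i\delta_{p_i}+\nu)$. Suppose $k_0=\Lambda(M)$. For $y=(y_1,\dots,y_m)$ near $(p_1,\dots,p_m)$ and $t$ large, there are $u_{t,y}\in H^n(M)$, continuous in $y$, with $\int e^{nu_{t,y}}=1$. As $t\to\infty$ they satisfy, uniformly in $y$,
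\begin{equation}\label{eq:err}
\ov u_{t,y}\to-\infty,\qquad\|\mathcal E(u_{t,y})\|_X\le C_0\|\Pi(Q_0-\Lambda)\|_2+C\max_i|y_i-p_i|+o(1),
\end{equation}
where $C_0$ depends only on $M$ and $P$. If $n=4$, $P=P_g$ and $Q_0=Q_g$, then also
\begin{equation}\label{eq:en}
II(u_{t,y})=t\Big(\langle Q_g,\psi\rangle-\gamma\sum_i\psi(y_i)\Big)+O(\sqrt t),
\end{equation}
and the remainder is $O(1)$ when $\nu=0$.
\end{pro}

\begin{pf}
Choose $r$ and an open neighbourhood $\mathcal U$ of $Z$, empty if $Z$ is, such that $\mathcal U$ and the balls $B_{4r}(p_i)$ have pairwise disjoint closures. Let $\zeta$ be a smooth function equal to $1$ on $\mathcal U$ and to $0$ on each $B_{3r}(p_i)$. For $y_i\in B_r(p_i)$ set
$$
h=h_0+\zeta\sum_i\Gc(\cdot,p_i),\qquad h_y=h-\zeta\sum_i\Gc(\cdot,y_i).
$$
Then $\|h_y-h_0\|_{C^n}\le C\max_i|y_i-p_i|$. Let $\rho_t,\chi_t$ be given by Lemma \ref{l:free} for this $h$, or let $\rho_t=\chi_t=0$ if $\nu=0$. They do not depend on $y$. Put
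$$
\Theta=\Gc\rho_t+h_y+t\psi+\chi_t=t\psi+O(\sqrt t).
$$
Outside $\mathcal U$ we have $\Theta\le-\delta t$ and $\rho_t\le e^{-\delta t}$. The latter bound gives $|\nabla\Theta|\le Ct$ on $B_{2r}(p_i)$. Define $\lambda_i$ by
$$
c_n\lambda_i^n=\exp\Big(\Theta(y_i)+H(y_i,y_i)+\sum_{j\ne i}\Gc(y_i,y_j)\Big),
$$
so that $n\log\lambda_i=t\psi(y_i)+O(\sqrt t)$ and $e^{-Ct}\le\lambda_i\le e^{-\delta t}$. With $\beta_i=\beta_{y_i,\lambda_i}$, set
$$
\varrho=\rho_t+\sum_i\beta_i,\qquad f=\Theta+\sum_i\Gc\beta_i=\Gc\varrho+h_y+t\psi+\chi_t,\qquad
nu_{t,y}=f-\log\int e^f .
$$
These depend continuously on $y$, and $\ov f=t\ov\psi+O(\sqrt t)$ with $\ov\psi<0$.

We compare $e^f$ with $\varrho$ in three regions.
\begin{itemize}
\item On $\mathcal U$, \eqref{eq:b3} gives $f=\log\rho_t+O(e^{-\delta t})$, and every $\beta_i$ vanishes.
\item On $B_{1/t}(y_i)$, \eqref{eq:b1}--\eqref{eq:b3} and the choice of $\lambda_i$ give $f=\log\beta_i+O(t|x-y_i|+e^{-\delta t})$. Hence $\int_{B_{1/t}(y_i)}|e^f-\beta_i|\le Cte^{-\delta t}$.
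\item On the rest of $M$ we have $\Gc\beta_i\le C\log t$, so $e^f\le e^{-\delta t}$ after decreasing $\delta$. The mass of $\varrho$ there is at most $Cte^{-\delta t}$.
\end{itemize}
Thus $\|e^f-\varrho\|_{L^1}\le e^{-\delta t}$, after decreasing $\delta$ again, while $e^f+\varrho\le e^{Ct}$. In particular $\int e^f=k_0/\gamma+O(e^{-\delta t})$, so $\ov u_{t,y}\to-\infty$. The function $\gamma\varrho-k_0e^{nu_{t,y}}$ is $O(e^{-\delta t})$ in $L^1$ and $O(e^{Ct})$ in $L^\infty$. By interpolation it tends to zero in $L^s$ for some $s>1$, and hence in $X$. Now \eqref{eq:err} follows from the identity
$$
\mathcal E(u_{t,y})=\left(\gamma\varrho-k_0e^{nu_{t,y}}\right)+\Pi(Q_0-\gamma\varrho)+\tfrac1{2n}P(h_y-h_0).
$$

Finally let $n=4$ and $u=u_{t,y}$. By \eqref{eq:b2}, $\int\beta_i\Gc\beta_i=-8\log\lambda_i+O(1)$. Also $\int\beta_i\Gc\beta_j=O(1)$ for $i\ne j$, and $\Gc\rho_t=O(\sqrt t)$. Therefore
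$$
\langle Pu,u\rangle=\frac\gamma2\int\varrho\,\Gc\varrho+O(1)=-\gamma t\sum_i\psi(y_i)+O(\sqrt t),\qquad
4\int Q_gu=t\langle Q_g,\psi\rangle+O(\sqrt t).
$$
This is \eqref{eq:en}. When $\nu=0$, every remainder $O(\sqrt t)$ above is $O(1)$.
\end{pf}

\subsection{Proof of Theorem \ref{th:main}(b) and of the corollaries}

We first note that for $n=4$ peak sets have no interior points. The Carleman estimate for the Laplacian \cite[Chapter VIII]{ho} states that
$$
\sum_{|\alpha|\le2}\tau^{3-2|\alpha|}\|e^{\tau w}\partial^\alpha v\|_2^2\le C\|e^{\tau w}\Delta_gv\|_2^2
$$
for the usual convexified weights $w$, for $v$ with small support and for $\tau$ large. Applying it to $v$ and to $\Delta_gv$ bounds $\sum_{|\alpha|\le2}\tau^{6-2|\alpha|}\|e^{\tau w}\partial^\alpha v\|_2^2$ by $C\|e^{\tau w}\Delta_g^2v\|_2^2$. This absorbs the second order terms of $P_g$, so $P_g$ has the weak unique continuation property. We apply this property to $\psi-\max\psi\in\Nc$. The restriction to $n=4$ enters the proof of Theorem \ref{th:main} only here, so the argument below also completes the proof of Theorem \ref{th:n}.

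\medskip

\begin{pf}[ of Theorem \ref{th:main}(b)]
A function $u$ with $\int e^{nu}=1$ solves the equation with datum $Q_0-\mathcal E(u)$, whose integral is $k_0$. So it suffices to find such functions with $\|\mathcal E(u)\|_X$ arbitrarily small and $\ov u$ arbitrarily negative. Any $Q_0\in X$ is a limit of smooth functions with the same projection $\Pi Q_0$, so we may assume $Q_0$ smooth. Let $\Lambda$ be as in Definition \ref{d:res}. In cases (R2) and (R3), normalize $\max\psi=0$.

If $k_0=0$, then $\Pi Q_0=0$ and a non-constant $\psi$ is available. The functions $nu_t=h_0+t\psi-\log\int e^{h_0+t\psi}$ satisfy $\mathcal E(u_t)=0$ and $n\ov u_t=t\ov\psi+O(\log t)\to-\infty$. If $k_0<0$, we use \eqref{eq:ut} with $\sigma=-1$.

Let $k_0>0$. If $\nu\ne0$ and \eqref{eq:atom} fails, take $\nu'$ with $\Pi\nu'=\Pi\nu$ and $\nu'(\{z\})\ge1$. Since $\int\psi\,d\nu'=\int\psi\,d\nu=0$, the measure $\nu'$ is supported in $Z_\psi$. We add $z$ to the points $p_i$ and replace $\nu$ by $\nu'-\delta_z$. Each such step lowers the mass of $\nu$ by $1$. After finitely many steps, either \eqref{eq:atom} holds or $\nu=0$; in the latter case we take $\psi\equiv-1$.

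If $m=0$ we use \eqref{eq:ut} with $\sigma=1$. If $m\ge1$, an arbitrarily small displacement makes the $p_i$ distinct and moves them off $Z$, which has no interior. Then $\|\Pi(Q_0-\Lambda)\|_2$ is arbitrarily small, and Proposition \ref{p:glue} with $y_i=p_i$ concludes the proof.
\end{pf}

\begin{rem}\label{r:sm}\rm
If $k_0<\gamma$, then $m=0$, resonance and strong resonance coincide, and the errors $\mathcal E(u_t)$ above lie in $\Nc$. So in this range the criterion is also necessary for perturbations in $L^s$, $C^0$ or $C^\infty$. In particular the hypothesis on the kernel cannot simply be deleted from \cite[Theorem 1.1]{mal}.
\end{rem}

\begin{pf}[ of Corollary \ref{c:ps}]
For normalized $u$ and $Q_0=Q_g$ we have $II'(u)=4\mathcal E(u)$. So the first statement is Theorem \ref{th:main} with $X=H^{-2}$. It remains to find a non-compact sequence of bounded energy when $\Nc=\R$ and $k_P=8\pi^2m$, $m\in\N$. Apply Proposition \ref{p:glue} with $\nu=0$, $\psi\equiv-1$ and any distinct points $y_i=p_i$. Then $\Pi(Q_g-\Lambda)=0$, and the coefficient of $t$ in \eqref{eq:en} vanishes.
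\end{pf}

\begin{pf}[ of Corollary \ref{c:geo}]
If a normalized solution $u$ exists, then $\int Q_g\varphi=k_P\int\varphi e^{4u}$ for all $\varphi\in\Nc$, which gives \eqref{eq:pos}.

Conversely, assume \eqref{eq:pos}. Since $k_P<8\pi^2$, resonance would require $m=0$, and then $\langle Q_g,\max\psi-\psi\rangle=0$, contradicting \eqref{eq:pos}. So $Q_g$ is not resonant, and compactness follows from Theorem \ref{th:main}(a) and elliptic regularity.

For existence, let $\sigma$ be the sign of $k_P$. By \eqref{eq:pos}, $\sigma Q_g$ is a positive functional on $\Nc$. Since $1\in\Nc$, it extends to a positive functional on $C^0(M)$. Thus $\Pi Q_g=\sigma\gamma\Pi\nu$ for some measure $\nu\ge0$. If $\sigma=1$ then $\nu(M)<1$, so \eqref{eq:atom} holds. Use \eqref{eq:ut} with $\psi\equiv0$. By Theorem \ref{th:main}(a), a subsequence of $(u_t)$ converges to a solution.
\end{pf}

\subsection{Proof of Theorem \ref{th:ex}}

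\noindent{\bf Step 1: large masses are resonant.} Suppose $\Nc\ne\R$. Let $\mathcal C\subseteq\Nc^*$ be the closed convex cone of functionals given by non-negative measures. A non-zero element of $\partial\mathcal C$ vanishes on some $\varphi\in\Nc$ with $\varphi\ge0$, $\varphi\not\equiv0$. Any non-negative measure representing it is then supported in the peak set of $-\varphi$. We claim that
\begin{equation}\label{eq:big}
q\in\mathcal C\ \hbox{ and }\ q(1)\ge2\dim\Nc\quad\Longrightarrow\quad
q-\sum_{i=1}^m\delta_{p_i}\in\partial\mathcal C\ \hbox{ for some }m\hbox{ and }p\in M^m .
\end{equation}
By Carath\'eodory's theorem, $q=\sum_ja_j\delta_{z_j}$ with $a_j\ge0$ and at most $\dim\Nc$ terms. Let $m=\sum_j\lfloor a_j\rfloor$. Then $m>q(1)/2$, and $q-\sum_{i=1}^m\delta_{p_i}\in\mathcal C$ for some $p\in M^m$.

Next choose $\varphi\in\Nc$ with minimum $0$ and maximum $1$. Replacing $\varphi$ by $1-\varphi$ if necessary, we have $q(\varphi)\le q(1)/2<m$. If all the $p_i$ are placed at a maximum point of $\varphi$, then $q-\sum_i\delta_{p_i}\notin\mathcal C$. As $M^m$ is connected, \eqref{eq:big} follows.

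\medskip

\noindent{\bf Step 2: the manifold.} The first non-zero Laplace eigenvalue is continuous on the connected Teichm\"uller space of genus two, and takes arbitrarily small values there \cite{bu}. It exceeds $3$ on the Bolza surface \cite{je}. So there is a genus two surface $\Sigma$ of curvature $-1$ whose first eigenvalue is $2$. Let $\Sigma'$ be a closed orientable surface of curvature $-2$ and even genus $\mathfrak g$, and let $M=\Sigma\times\Sigma'$. Then
$$
R_g=-6,\qquad|Ric_g|^2=10,\qquad Q_g=\tfrac12,\qquad k_P=4\pi^2(\mathfrak g-1)\notin8\pi^2\N,\qquad
P_g=\Delta_g^2+2\Delta_\Sigma .
$$
On a product of Laplace eigenfunctions of $\Sigma$ and $\Sigma'$, with eigenvalues $a$ and $b$, the operator $P_g$ acts as $(a+b)^2-2a$. Since $a=0$ or $a\ge2$, we have $P_g\ge0$. Moreover $\Nc$ is spanned by the constants and the first eigenfunctions of $\Sigma$, and so does not depend on $\Sigma'$. The restriction of $Q_g/\gamma$ to $\Nc$ is $q=\frac{\mathfrak g-1}2\,q_1$, where $q_1$ is the average over $\Sigma$. The functional $q_1$ is an interior point of $\mathcal C$.

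Since $\dim\Nc<\infty$, we can fix finitely many points of $\Sigma$ such that no non-constant element of $\Nc$ is critical at all of them. Lift them to points $p_1,\dots,p_j\in M$. For $\mathfrak g$ large, $q-\sum_{i\le j}\delta_{p_i}$ satisfies the hypotheses of \eqref{eq:big}. Hence $Q_g$ has a representation of type (R2) in which, after relabelling, $\nabla\psi(p_1)\ne0$. We normalize $\max\psi=0$. As in the proof of Theorem \ref{th:main}(b), we add points until \eqref{eq:atom} holds. We have $\nu\ne0$ because $k_P\notin8\pi^2\N$.

\medskip

\noindent{\bf Step 3: the energy level.} Move $p_2,\dots,p_m$ slightly so that they are distinct and outside $Z$. Near $p_1$ the level sets of $\psi$ are hypersurfaces. We can therefore move $p_1$ slightly, avoiding the other points, so that $\sum_i\psi(p_i)$ keeps its original value $\langle Q_g,\psi\rangle/\gamma$. After this, $\|\Pi(Q_g-\Lambda)\|_2$ is as small as we wish.

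Apply Proposition \ref{p:glue} with $y_i=p_i$ for $i\ge2$, and let $y_1$ run along a short arc through $p_1$ in the direction of $\nabla\psi$. By \eqref{eq:en}, as $t\to\infty$, $II(u_{t,y})$ tends to $+\infty$ at one end of the arc and to $-\infty$ at the other. So for large $t$ there is a point of the arc where $II(u_{t,y})=c$. We choose first the displacement of the $p_i$, then the length of the arc, and then $t$. By \eqref{eq:err}, $\|II'(u_{t,y})\|_{H^{-2}}$ is then arbitrarily small and $\ov u_{t,y}$ is arbitrarily negative. This proves the theorem.

\end{document}
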